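# Exact Steady State and Critical Singularities of the Weakly Dissipative Ising Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum Ising chain whose spins decay at a small rate $\Gamma$ is described by a slowly evolving generalized Gibbs ensemble. Numerical integration of the resulting nonlinear equations has shown that the steady-state correlation length peaks near, but not at, the quantum critical point $h=1$. In this Letter, we solve the stationary equations by reducing them to one Riccati equation. We prove that there is exactly one stationary ensemble for every field $h>0$, and that its local observables are analytic in $h$ except at $h=1$. There the solution is elementary. Near this point, the magnetization has an $(h-1)^2\ln|h-1|$ singularity and the longitudinal correlation length has a vertical tangent, both with closed-form amplitudes. The transverse correlation length diverges exactly as in the ground state. The weak-dissipation steady state thus locates the quantum critical point exactly.

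---

Markovian noise heats a quantum system, and a heated one-dimensional chain normally has no singularity at its ground-state transition. Some traces of the transition nevertheless survive. For the transverse-field Ising chain with spin decay, they were first seen numerically in short-range correlations [1]. Ali, Kamar, Seif, and Maghrebi [2] then derived rate equations for the limit of weak decay. By integrating a truncation of these equations, they found a finite correlation length with a peak at $h\approx1.11$, in agreement with matrix product state simulations. They left open whether the steady state is unique, whether it can be found analytically, and whether anything sharp happens at $h=1$.

Their equations rest on the time-dependent generalized Gibbs ensemble (GGE) [3,4]. For hard-core bosons with loss and gain, the analogous equations have been solved by continuation to complex momenta [4–6]. Related methods treat correlated loss in the XX chain [7,8]. In all these models the Hamiltonian conserves particle number and the steady state is trivial. Pairing terms make the Ising steady state correlated, and it has been obtained numerically, both in Ref. [2] and for other jump operators [9].

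In this Letter, we solve the stationary equations of Ref. [2] for all $h>0$. We use the complex-plane formulation of Refs. [2,4]. The new observation is that the GGE constraint is an algebraic relation between two generating functions, so that the stationary problem becomes a scalar ordinary differential equation. From it we obtain uniqueness, a closed form at $h=1$, and the critical singularities. Proofs are given in the Supplemental Material (SM).

*Model—* We consider the infinite chain with Hamiltonian and Lindblad operators

$$
\hat H=-\sum_j\left(\sigma^x_j\sigma^x_{j+1}+h\sigma^z_j\right),\qquad \hat L_j=\sqrt\Gamma\,\sigma^+_j . \tag{1}
$$

This is the model of Ref. [2] after a $\pi$ rotation about $x$. For $l\ge1$ define

$$
g_0=m=\langle\sigma^z_0\rangle,\quad g_{l}=-\langle\sigma^x_0\sigma^z_1\cdots\sigma^z_{l-1}\sigma^x_l\rangle,\quad g_{-l}=-\langle\sigma^y_0\sigma^z_1\cdots\sigma^z_{l-1}\sigma^y_l\rangle . \tag{2}
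$$

These are the two-point functions of the Jordan-Wigner fermions. We collect them in $g(z)=\sum_l g_lz^l$, with $z=e^{ik}$, and write

$$
\alpha=h-z,\qquad \beta=h-1/z,\qquad E=\alpha\beta=\epsilon_k^2/4 ,
$$

where $\epsilon_k$ is the quasiparticle energy. As in Ref. [2], a GGE is a Gaussian state with occupations $n_k=n_{-k}\in[0,1]$. Equivalently,

$$
g=\alpha\,\varphi(k),\qquad \varphi=\frac{1-2n_k}{\sqrt E}\ \text{ real and even},\qquad |g|\le1 . \tag{3}
$$

The ground state is $g^{\rm GS}=\alpha/\sqrt E$. The conserved charges are the Fourier coefficients of ${\rm Re}(\beta g)$.

*Rate equations—* In units of $\Gamma$, the dissipator acts on observables as $\sigma^{x,y}\to-\sigma^{x,y}/2$ and $\sigma^z\to1-\sigma^z$. Set $\delta=1-m$. By Wick's theorem, the dissipator changes $g_l$ at the rate $R_l$, where

$$
R_0=\delta,\qquad R_{\pm l}=-(\delta l+m)\,g_{\pm l}-\sum_{j=1}^{l-1}g_{\pm j}\,g_{\pm(l-j)} . \tag{4}
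$$

A GGE is stationary when none of its charges changes:

$$
hR_l-R_{l+1}+hR_{-l}-R_{1-l}=0,\qquad l\ge0 . \tag{5}
$$

These are the stationary equations of Ref. [2], written in real space. Throughout, "steady state" means a solution of Eqs. (3)–(5).

*Exact solution—* Introduce $p(z)=\sum_{l\ge1}g_lz^l$ and $q(z)=\sum_{l\ge1}g_{-l}z^l$, which are analytic in the unit disk. The $l=0$ case of Eq. (5) gives $g_1=-h\delta$. The constraint (3) then becomes $\beta p-\alpha q=h\delta-mz$, so one function $X$ determines both series:

$$
\beta p=\delta\,(X+h),\qquad \alpha q=\delta X+mz . \tag{6}
$$

With $\lambda=1/\delta$, the remaining equations in (5) combine into

$$
2zX'=-\lambda^2z-(2\lambda-1)X+\frac{zX(X+h)}{1-hz}-\frac{(X+\lambda z)(X+\lambda z-z)}{h-z},\qquad X(0)=0 . \tag{7}
$$

For a given $\lambda$, this Riccati equation has one power-series solution. Hence every $g_l$ is a rational function of $h$ and $\lambda$.

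It remains to fix $\lambda$. For $h\ne1$, exactly one of the singular points $h^{\pm1}$ lies inside the disk, at $r=\min(h,1/h)$. Since $p$ and $q$ are analytic there,

$$
X(1/h)=-h\quad(h>1),\qquad X(h)=-(\lambda-1)h\quad(h<1). \tag{8}
$$

We prove in the SM that *for every $h>0$ there is exactly one steady state.* For $h\neq1$, it is the only solution of Eqs. (7) and (8) that is analytic on $[0,r]$ and has $\lambda\ge(1+h^2)/2$. Its local observables are real analytic in $h$ on $(0,1)$ and on $(1,\infty)$. As $h\to0$, the magnetization tends to $(3-\sqrt5)/2$.

Equation (8) also shows how the ground-state transition enters. At $h=1$ the two singular points cross the unit circle, and one boundary condition replaces the other.

*Critical point—* At $h=1$, the constraint forces $m=1/2$ and the Riccati equation has an elementary solution:

$$
g(z)=\tfrac12\left[u(1/z)-z\,u(z)\right],\qquad u(z)=\frac{2\,(1-y\cot y)}{y^2-1+y\cot y},\qquad y=\sqrt{2z}. \tag{9}
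$$

The corresponding function $\varphi_c=g/(1-z)$ is analytic and positive on the unit circle, and $\varphi_c(k=0)=1$. We define the longitudinal correlation length by $\xi^{-1}=-\limsup_n n^{-1}\ln|\langle\sigma^x_0\sigma^x_n\rangle|$. Its critical value is

$$
\xi_c^{-1}=-\int_{-\pi}^{\pi}\frac{dk}{2\pi}\ln\varphi_c(k),\qquad \xi_c\approx2.0 . \tag{10}
$$

Three constants govern the vicinity of the critical point:

$$
f_c=\frac{\tan\sqrt2-\sqrt2}{\tan\sqrt2+\sqrt2}\approx0.635,\qquad c=\frac{(1-f_c)(1+4f_c)}{2}\approx0.646,\qquad b=\pi c\approx2.03 . \tag{11}
$$

*Critical singularities—* Let $\eta=\ln h$ be small, of either sign. Uniformly in $k$, the occupations obey

$$
1-2n_k=\frac{\epsilon_k}{2}\left[\varphi_c(k)+O(\eta)\right]+b\eta\left[1+O(\eta\ln|\eta|)\right]. \tag{12}
$$

In a thermal state, $1-2n_k$ is odd in $\epsilon_k$. This cancels the branch points of $g^{\rm GS}$ in $g=(1-2n_k)g^{\rm GS}$. The term $b\eta$ prevents the cancellation, with three consequences.

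First, the magnetization is not twice differentiable at $h=1$:

$$
m=\frac12+f_c\,\eta+c\,\eta^2\ln\frac1{|\eta|}+O(\eta^2). \tag{13}
$$

Second, the longitudinal correlation length stays finite but has infinite slope:

$$
\xi^{-1}=\xi_c^{-1}-c\,\eta\ln\frac1{|\eta|}+O(\eta). \tag{14}
$$

Thus $\xi$ rises through $h=1$ with a vertical tangent and cannot have its maximum there. This accounts for the direction in which the peak of Ref. [2] is displaced. Just below $h=1$, the correlator $\langle\sigma^x_0\sigma^x_n\rangle$ also oscillates, with wave number $k_*\simeq\sqrt{b^2-1}\,(1-h)$.

Third, the fermionic correlations at long distance are those of the ground state, up to a weight. For each small $\eta\ne0$,

$$
\lim_{|l|\to\infty}\frac{g_l}{g_l^{\rm GS}}=Z=b\eta\,[1+O(\eta\ln|\eta|)],\qquad \langle\sigma^z_0\sigma^z_l\rangle-m^2\simeq Z^2\,\frac{e^{-2|\eta|l}}{2\pi l^2}. \tag{15}
$$

The last factor is the ground-state correlator [10]. The transverse correlation length is therefore exactly $1/(2|\ln h|)$, and it diverges with the Ising exponent $1$. At $h=1$ itself the weight vanishes and this tail is absent.

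These singularities differ from those found when the Jordan-Wigner strings are dropped, which reproduces a quench from the polarized state [2,11]. In that approximation $m$ and $\xi$ have kinks, and $k_*\simeq\sqrt{2(1-h)}$. The strings thus change the type of the singularity while leaving its position fixed.

*Conclusion—* We have solved the stationary GGE equations of the Ising chain with spin decay. The steady state is unique, and its local observables are singular at the ground-state critical field and nowhere else.

Our theorems concern the weak-dissipation equations. Like Ref. [2], we take the GGE description as given; it has been tested numerically in Refs. [2,6]. We have not proved that the Lindblad steady state converges to this ensemble as $\Gamma\to0$, nor that every time-dependent GGE approaches it. We expect finite $\Gamma$ to round the singularities. The form of that crossover, and the effect of breaking integrability, remain open.

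**References**

[1] C. Joshi, F. Nissen, and J. Keeling, Phys. Rev. A **88**, 063835 (2013).

[2] M. Ali, N. A. Kamar, A. Seif, and M. Maghrebi, arXiv:2405.20518.

[3] F. Lange, Z. Lenarčič, and A. Rosch, Nat. Commun. **8**, 15767 (2017); Phys. Rev. B **97**, 165138 (2018).

[4] I. Bouchoule, B. Doyon, and J. Dubail, SciPost Phys. **9**, 044 (2020).

[5] F. Riggio, L. Rosso, D. Karevski, and J. Dubail, arXiv:2307.02298.

[6] L. Lumia, G. Aupetit-Diallo, J. Dubail, and M. Collura, arXiv:2412.01896.

[7] A. Marché, H. Yoshida, A. Nardin, H. Katsura, and L. Mazza, arXiv:2601.08606.

[8] R. Daraban, A. Safavi-Naini, J. Schachenmayer, and M. Maghrebi, arXiv:2605.16494.

[9] I. Ulčakar and Z. Lenarčič, arXiv:2406.17033.

[10] P. Pfeuty, Ann. Phys. (N.Y.) **57**, 79 (1970).

[11] K. Sengupta, S. Powell, and S. Sachdev, Phys. Rev. A **69**, 053616 (2004).

[12] E. Hille, *Ordinary Differential Equations in the Complex Domain* (Wiley, 1976).

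[13] B. Simon, *Orthogonal Polynomials on the Unit Circle, Part 1* (AMS, 2005).

[14] P. Nevai and V. Totik, Acta Sci. Math. (Szeged) **53**, 99 (1989).

[15] P. Deift, A. Its, and I. Krasovsky, Ann. Math. **174**, 1243 (2011).

---

# Supplemental Material

Section S.I derives the Riccati equation. Sections S.II and S.III prove existence, uniqueness, and analyticity. Section S.IV treats $h=1$, and Sec. S.V treats its neighborhood. Section S.VI computes the spin correlations.

## S.I. Reduction to a Riccati equation

Define the Majorana operators $\gamma_j=(\prod_{i<j}\sigma^z_i)\sigma^x_j$ and $\bar\gamma_j=(\prod_{i<j}\sigma^z_i)\sigma^y_j$. Then $g_{i-j}=\langle-i\gamma_i\bar\gamma_j\rangle$. In the states (3), $\langle\gamma_i\gamma_j\rangle=\langle\bar\gamma_i\bar\gamma_j\rangle=0$ for $i\ne j$.

The dissipator maps the string defining $g_l$ to $-l$ times itself, plus the $l-1$ strings with one interior $\sigma^z_j$ removed. By Wick's theorem, each of the latter contributes $mg_l-g_jg_{l-j}$. The same holds for $g_{-l}$, and Eq. (4) follows.

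Since $R_1=-g_1$, the $l=0$ case of Eq. (5) reads $g_1=-h\delta$. The reality of $\beta g$ on the circle is equivalent to

$$
hg_l-g_{l+1}=hg_{-l}-g_{1-l},\qquad l\ge1 . \tag{S.1}
$$

Multiply Eqs. (S.1) and (5) by $z^l$ and sum over $l\ge1$. This gives $\beta p-\alpha q=h\delta-mz$ and

$$
\beta\,(\delta zp'+mp+p^2)+\alpha\,(\delta zq'+mq+q^2-\delta)=0 . \tag{S.2}
$$

Equation (S.2) is the stationary form of Eq. (S.60) of Ref. [2], with $\delta=2n$, $p=-2\pi\mathcal G_+$, and $q=2n-2\pi\mathcal G_-$.

If $\delta=0$, then $|g|\le1$ forces $g\equiv1$, which violates Eq. (S.1). So $\delta>0$. Parseval's identity gives $m^2+h^2\delta^2\le1$, that is,

$$
\lambda\ge(1+h^2)/2 . \tag{S.3}
$$

Substituting Eq. (6), we find

$$
\begin{aligned}
\beta(\delta zp'+mp+p^2)&=\delta^2zX'+\delta(X+h)(1+\delta X/\beta),\\
\alpha(\delta zq'+mq+q^2)&=\delta^2zX'+\delta mz+(\delta X+mz)\left[m+(\delta X+z)/\alpha\right].
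\end{aligned}
$$

Inserting these in Eq. (S.2) and dividing by $\delta^2$ gives Eq. (7).

At order $z^n$, Eq. (7) expresses $(2n+2\lambda-1)X_n$ as a polynomial in $\lambda$, $h^{\pm1}$, and the lower Taylor coefficients of $X$. Hence $\lambda$ determines $X$, and through Eq. (6) all the $g_l$.

As $h\to0$, we have $g_1\to0$. The $l=1$ cases of Eqs. (S.1) and (5) give $g_2-m\to0$ and $R_2+R_0\to0$. Together they imply $(2\delta+m)m-\delta=1-\delta-\delta^2\to0$, so $m\to(3-\sqrt5)/2$.

## S.II. Existence

The set $K$ of functions satisfying Eq. (3) is convex. It is compact in the weak-$*$ topology of $L^\infty$, which on $K$ is convergence of each coefficient.

Take $g\in K$ and evolve its Gaussian state with the dissipator alone for a time $\tau/\Gamma$. Each new correlator $\tilde g_l$ is a polynomial in finitely many $g_j$. Moreover $|\tilde g|\le1$, because the matrix $\langle-i\gamma_i\bar\gamma_j\rangle$ is a contraction in any state. Now apply the projection

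$$
\Pi\tilde g=\frac{\alpha\,{\rm Re}(\beta\tilde g)}{E}=\frac12\left[\tilde g(z)+\frac\alpha\beta\,\tilde g(1/z)\right].
$$

It is weak-$*$ continuous, takes values in $K$, and preserves every charge.

By the Schauder-Tychonoff theorem, the map $g\mapsto\Pi\tilde g$ has a fixed point for each $\tau>0$. At that point no charge changes during the evolution. The charges are local, so the left side of Eq. (5) is $O(\tau)$ for each $l$. Any limit point as $\tau\to0$ is a steady state.

## S.III. Uniqueness and analyticity

Let $h\ne1$. Call $(\lambda,X)$ *admissible* if Eq. (S.3) holds and $X$ is a real-analytic solution of Eqs. (7) and (8) on $[0,r]$. Every steady state gives an admissible pair. We show that there is at most one.

### 1. Comparison identity

Write Eq. (7) as $2zX'=\mathcal F_\lambda(z,X)$. For a trial function $W$ that is analytic on $[0,r]$ with $W(0)=0$, define $\mathcal R[W]=\mathcal F_\lambda(z,W)-2zW'$. The difference $\Delta=X-W$ obeys

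$$
2z\Delta'=C\Delta+\mathcal R[W],\qquad C=1-2\lambda+\frac{z(X+W+h)}{1-hz}-\frac{X+W+(2\lambda-1)z}{h-z}. \tag{S.4}
$$

The integrating factor $M=\exp(-\int C\,dz/2z)$ is positive on $(0,r)$ and behaves as $z^{\lambda-1/2}$ at the origin. Therefore

$$
M(z)\Delta(z)=\int_0^z M\,\mathcal R[W]\,\frac{dz'}{2z'} .
$$

This has two consequences.

(i) If $\mathcal R[W]$ has a strict sign on $(0,r)$, then $X-W$ has the same sign.

(ii) If $W$ satisfies Eq. (8), then $\mathcal R[W]$ cannot have a strict sign on $(0,r)$. Indeed, in this case $C=-r/(r-z)+O(1)$. Thus $M\sim(r-z)^{-1/2}$, and $M\Delta\to0$ as $z\to r$.

With $s=\lambda-1$, we need three residuals:

$$
\frac{\mathcal R[-sz]}{z}=\lambda^2-\lambda-1+\frac{sz\,(sz-h)}{1-hz}, \tag{S.5}
$$

$$
\frac{\mathcal R[-h^2z]}{z}=\frac{h(h^2+2h^2\lambda-\lambda^2)+(\lambda-2h^2-2h^4)z+h^3z^2}{h-z}, \tag{S.6}
$$

$$
\frac{\mathcal R[-z/2]}{z}=\frac12+\lambda-\lambda^2-\frac{z(h-z/2)}{2(1-hz)}-\frac{z(\lambda-\frac12)(\lambda-\frac32)}{h-z}. \tag{S.7}
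$$

### 2. The case $h>1$

Suppose that $1\le\lambda\le1+h^2$. The numerator in Eq. (S.6) then decreases on $[0,1/h]$, since its derivative is at most $\lambda-2h^4<0$. Its value at $z=1/h$ is

$$
-h\lambda^2+(2h^3+1/h)\lambda-h^3-h .
$$

This is concave in $\lambda$. It equals $(h^2-1)^2/h$ at $\lambda=1$, and $(1+h^2)(h^2-1)^2/h$ at $\lambda=1+h^2$. So $\mathcal R[-h^2z]>0$, contradicting (ii). By Eq. (S.3), we conclude that $\lambda>1+h^2$.

Now $s>h^2$, so the fraction in Eq. (S.5) exceeds $-shz>-s$. Hence $\mathcal R[-sz]>z\lambda(\lambda-2)>0$, and (i) gives $X+\lambda z>z$.

Take two admissible pairs $(\lambda_1,X_1)$ and $(\lambda_2,X_2)$ with $\lambda_1>\lambda_2$. Use $W=X_2$ as the trial function for the first. With $\bar\lambda=(\lambda_1+\lambda_2)/2$,

$$
\frac{\mathcal R[W]}{\lambda_1-\lambda_2}=\frac{z^2-2h(X_2+\bar\lambda z)}{h-z}<\frac{z^2-2hz}{h-z}<0 . \tag{S.8}
$$

This contradicts (ii).

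### 3. The case $h<1$

Here $-sz$ satisfies Eq. (8). Suppose that $\lambda\le3/2$.

- If $s\ge0$, then $\lambda^2-\lambda-1<0$ and the fraction in Eq. (S.5) is nonpositive.
- If $s<0$, Eq. (S.3) gives $|s|\le(1-hz)/2$. The fraction is then below $3/4$, while $\lambda^2-\lambda-1<-1$.

In both cases $\mathcal R[-sz]<0$, contradicting (ii). So $\lambda>3/2$. Equation (S.7) is then negative, and (i) gives $X<-z/2$.

For two admissible pairs with $\lambda_1>\lambda_2$, take $W=X_2-(\lambda_1-\lambda_2)z$. It satisfies Eq. (8) for $\lambda_1$. With $\bar X=(X_2+W)/2<-z/2$,

$$
\frac{\mathcal R[W]}{\lambda_1-\lambda_2}=\frac{z(1-2hz)-2\bar X(1-hz+z^2)}{1-hz}>\frac{z(1-z)(2-z)}{1-hz}>0 . \tag{S.9}
$$

This again contradicts (ii). Together with Sec. S.II, we have shown that there is exactly one admissible pair, and that it is the steady state.

### 4. Analyticity

We use the Briot-Bouquet theorem [12]. Let $G$ be analytic with $G(0,0)=0$, and suppose that $\partial_YG(0,0)$ is not a positive integer. Then $zY'=G(z,Y)$ has a unique analytic solution with $Y(0)=0$, and this solution depends analytically on parameters.

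For Eq. (7), the exponent $\partial_YG$ is $\frac12-\lambda$ at $z=0$ and $\frac12$ at $z=r$. Call the two local solutions $X_L$ and $X_R$. For $(\lambda,h)$ near an admissible pair, both continue to $z=r/2$.

Set $\Delta=\partial_\lambda X$ for $h>1$, and $\Delta=\partial_\lambda X+z$ for $h<1$. For each local solution, $\Delta$ vanishes at the corresponding endpoint and obeys Eq. (S.4) with $W=X$. Its source $\Sigma$ is the expression (S.8) or (S.9) at $\lambda_1=\lambda_2$, which has a strict sign. Hence

$$
M\,\partial_\lambda(X_L-X_R)\Big|_{z=r/2}=\int_0^rM\,\Sigma\,\frac{dz}{2z}\ne0 .
$$

The implicit function theorem gives an analytic family of admissible pairs, which by uniqueness are the steady states. So $\lambda(h)$ and every $g_l$ are analytic for $h\neq1$. By Wick's theorem, so is every local observable.

## S.IV. Solution at the critical point

At $h=1$, Eq. (S.1) says that $g_l+g_{1-l}$ is independent of $l$. Since $g_l\to0$, this constant is zero. Thus $g_1=-m$, and $g_1=-\delta$ gives $m=1/2$ and $\lambda=2$. In particular, the steady state is unique.

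Setting $X=(1-z)u-1$ turns Eq. (7) into

$$
2zu'=2-u-(1-z)u^2,\qquad u(0)=1 . \tag{S.10}
$$

Equation (6) gives $p=-zu/2$ and $q=(u-1)/2$. The substitution $1/u=z\psi'/\psi$, with $y=\sqrt{2z}$, leads to

$$
y^2\psi_{yy}+(y^2-2)\psi=0 .
$$

The solution with $u(0)=1$ is $\psi=\sin y/y-\cos y$. This proves Eq. (9).

The function $\psi$ is proportional to $z\prod_n(1-z/z_n)$, where $\sqrt{2z_n}>\pi$ are the positive roots of $\tan y=y$. Therefore $1-1/u=\sum_nz/(z_n-z)$ has positive Taylor coefficients. At $z=\pi^2/8$, we have $1/u=(\pi^2/4-1)/2>0$. It follows that $u=\sum_j(1-1/u)^j$ has positive Taylor coefficients $u_l$ and is analytic for $|z|<\pi^2/8$.

From Eq. (9),

$$
\varphi_c(k)=\frac12\sum_{l\ge0}u_l\,\frac{\sin(l+\frac12)k}{\sin(k/2)} .
$$

Equation (S.10) at $z=1$ gives $\sum_l(2l+1)u_l=2$, so $\varphi_c(0)=1$. It also gives $\sum_{l\ge1}(2l+1)u_l=1=u_0$. Each ratio of sines exceeds $-(2l+1)$, so $\varphi_c>0$. The mean of $\varphi_c$ is $u(1)/2=f_c$.

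## S.V. Vicinity of the critical point

### 1. Change of variables

Let $\varphi_l$ be the Fourier coefficients of $\varphi$, and define

$$
f=\varphi_0,\qquad F=f+2\sum_{l\ge1}\varphi_lz^l,\qquad v=z-\frac1z,\qquad w=z+\frac1z,\qquad \nu=2m-1 .
$$

The function $S=h+2\delta X$ equals $\beta p+\alpha(m+q)$, so its real part on the circle is $E\varphi$. The function $EF-hfv$ has the same real part. Both are analytic in the disk and real at the origin. Hence

$$
S=EF-hfv,\qquad \nu=(h-1/h)f, \tag{S.11}
$$

where the second relation follows from Eq. (8) at $z=r$. Conversely, if $f$ and $F$ are defined by Eq. (S.11), then Eq. (8) is the statement that $F$ is regular at $z=r$.

Write $z=e^\zeta$, and let a dot denote $d/d\zeta$. Equation (7) becomes

$$
4\delta E\dot S=-(2h-w)S^2-2mhvS+h\nu(2-hw)+(2h-4\delta z)E .
$$

Inserting Eq. (S.11) and dividing by $E$, we obtain

$$
4\delta\left(E\dot F+\tfrac12\dot EF\right)=-\frac{S^2}{h}-\left(h-\frac1h\right)EF^2+(1-2\nu)hfw-2f+2h-4\delta z . \tag{S.12}
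$$

We now treat $f$ as a free parameter in a small fixed interval around $f_c$, with $\nu=2f\sinh\eta$ and $4\delta=2-2\nu$. We put $a=|\eta|$ and $L_a=\ln(1/a)$. All estimates are uniform in $f$ as $a\to0$.

At $h=1$, let $u(z;f)$ solve the differential equation in (S.10) with $u(1;f)=2f$. Define

$$
S_0=(1-z)\,u(z;f),\qquad F_0=\frac{S_0+fv}{2-w},\qquad \Lambda(\zeta)=-\int_0^\zeta S_0\,d\zeta'=O(\zeta^2).
$$

Then $F_0$ solves Eq. (S.12) at $h=1$. It is analytic at $\zeta=0$, with $F_0(0)=1$. For $f=f_c$, the function $S_0$ is the critical solution $S_c=(1-z)u(z)$. Linearizing Eq. (S.10) gives

$$
\partial_fS_0=-4\sinh(\zeta/2)\,e^{\Lambda}. \tag{S.13}
$$

### 2. Solution near $z=1$

The singular points are at $\zeta=\pm a$. We remove them by setting $\zeta=-a\cos x$. Then

$$
\sqrt E=aJ\sin x,\qquad d\zeta=\frac{\sqrt E}{J}\,dx,
$$

where $J=1+O(a+|\zeta|^2)$ is analytic in $\zeta$.

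Let $\omega=a\cosh({\rm Im}\,x)$. We work on the rectangle $-1\le{\rm Re}\,x\le\pi+1$, $\omega\le\zeta_0$, with $\zeta_0$ small and fixed. There $|\zeta|$, $|\sqrt E|$, and $a(1+|x|)$ are all $O(\omega)$.

With $F=F_0+T/\sqrt E$, Eq. (S.12) takes the form

$$
4\delta J\,\frac{dT}{dx}=P_0+P_1T+P_2T^2,\qquad P_1=-2\sqrt E\,[S_0+O(a)],\qquad P_2=O(a+\omega^2).
$$

The source $P_0$ is the residual of $F_0$ in Eq. (S.12). It is analytic in $(\zeta,\eta)$ and vanishes at $\eta=0$. At $\zeta=0$ we have $E=O(a^2)$ and $\dot E=v=0$, so there $P_0=2(1-2\nu)hf-2f+2h-4\delta+O(a^2)$. Therefore

$$
P_0=\kappa\eta+O(a\omega),\qquad \kappa=2(1-f)(1+4f).
$$

The solution with $T(0)=0$ is odd in $x$, so it is the one for which $F$ is regular at $z=r$. It satisfies

$$
T=e^{G}\int_0^xe^{-G}\,\frac{P_0+P_2T^2}{4\delta J}\,dx',\qquad G=\int_0^x\frac{P_1}{4\delta J}\,dx'=\Lambda+O(a\omega).
$$

We integrate first horizontally and then vertically, so that $\int\omega\,|dx'|=O(\omega)$. The $P_0$ term contributes $\frac12\kappa\eta\,x+O(a\omega)$ to the integral.

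As long as $|T|\le{\rm const}\times a(1+|x|)$, the quadratic term contributes

$$
O\!\left(a^2\omega^2L_a^2+a^3L_a^3\right)=o(a\omega).
$$

For small $a$ and $\zeta_0$, the assumed bound thus reproduces itself along each path. So $T$ is analytic on the whole rectangle, and

$$
T=\tfrac12\kappa\eta\,x\,e^{\Lambda}+O(a\omega). \tag{S.14}
$$

### 3. Matching

The power-series solution of Eq. (7) depends analytically on $(h,\lambda)$, and $\lambda=2+O(a)$. Hence it satisfies

$$
S=S_c+O(a) \tag{S.15}
$$

on compact subsets of the disk $|z|<\pi^2/8$ slit along $z\ge1$.

At $\zeta=-\zeta_0$, we have $x=iL_a+O(1)$ and $\sqrt E=2i\sinh(\zeta_0/2)+O(a)$. By Eqs. (S.13) and (S.14), the solution regular at $z=r$ takes there the real value

$$
S=S_0-\tfrac14\kappa\eta L_a\,\partial_fS_0+O(a).
$$

Since $\partial_fS_0>0$ at this point, the difference from Eq. (S.15) changes sign as $f$ crosses its interval. At a zero of the difference we have an admissible pair, which by Sec. S.III is the steady state.

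Such a zero obeys $f-f_c=O(aL_a)$. Expanding once more and using $\kappa(f_c)=4c$ gives

$$
f=f_c+c\,\eta L_a+O(a). \tag{S.16}
$$

As $m=\frac12+f\sinh\eta$, this proves Eq. (13).

### 4. Occupations

On the circle, $\zeta=ik$ corresponds to $x=\pi/2+iY$, with $Y={\rm arcsinh}(k/a)$ and $\omega=\sqrt{a^2+k^2}$. For $|k|\le\zeta_0/2$, Eq. (S.14) gives

$$
\varphi={\rm Re}\,F_0+\frac{\kappa\eta}{2\sqrt E}\left[\frac\pi2\,{\rm Re}\,e^\Lambda-Y\,{\rm Im}\,e^\Lambda\right]+O(a).
$$

Here ${\rm Re}\,e^\Lambda=1+O(k^2)$ and ${\rm Im}\,e^\Lambda=O(k^3)$. Equations (S.13) and (S.16) give

$$
{\rm Re}\,F_0=\varphi_c+\frac{\kappa\eta L_a\,{\rm Im}\,e^\Lambda}{4\sin(k/2)}+O(a).
$$

The two terms containing ${\rm Im}\,e^\Lambda$ add up to $O(a)$, because

$$
k^3\left[\frac{L_a}{2\sin(k/2)}-\frac{Y}{\sqrt E}\right]=O(1).
$$

For $|k|\le a$, each term is bounded separately. For $k>a$, use $Y=L_a+O(1+|\ln k|)$ and $\sqrt E=2\sin(k/2)\,[1+O(a+a^2/k^2)]$. Negative $k$ follows by symmetry.

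For $|k|\ge\zeta_0/2$, Eq. (S.15) gives $\varphi=\varphi_c+O(a)$. Thus, on the whole circle,

$$
\varphi=\varphi_c+\frac{b_h\eta}{\sqrt E}+O(a),\qquad b_h=\frac{\pi\kappa}{4}=b+O(aL_a). \tag{S.17}
$$

This is Eq. (12).

### 5. Zeros and branch points

The formula $\varphi=\frac12[F(\zeta)+F(-\zeta)]$ continues $\varphi$ to an annulus of fixed width, cut along real $\zeta$ with $|\zeta|\ge a$. Away from $z=1$, it equals $\varphi_c+O(a)$ by Eq. (S.15).

Near $z=1$, the cut annulus corresponds to $0<{\rm Re}\,x<\pi$, and $\zeta\to-\zeta$ corresponds to $x\to\pi-x$. By Eq. (S.14), the function $\chi=\sqrt E\,\varphi$ is analytic on the rectangle and satisfies

$$
\chi=a\sin x+b_h\eta+O(\omega^2). \tag{S.18}
$$

We draw three conclusions, using $b>1$.

(a) For $h>1$, we have ${\rm Re}\sin x\ge0$ in the strip, so $|a\sin x+b_h\eta|\ge\omega$. For small $\zeta_0$, it follows that $\varphi$ is positive on the circle and has no zeros in $1/h<|z|<h$.

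(b) For $h<1$, on the circle $\chi=\omega-b_ha+O(\omega^2)$, which is positive for $3ba\le\omega\le\zeta_0$. For bounded $x$, the analytic function $\chi/a$ converges uniformly to $\sin x-b$. So $\varphi$ has exactly two zeros on the circle. They are simple and lie at $\pm k_*$, with $k_*\simeq a\sqrt{b^2-1}$.

(c) Near either branch point, $\chi=A+\sqrt E\,B$ with $A$ and $B$ analytic in $\zeta$. By symmetry, $A$ takes the same value at both points. This value is $Z=b_h\eta+O(a^2)\neq0$.

## S.VI. Spin correlations

### 1. Transverse correlations

By (c), near each branch point

$$
g-Zg^{\rm GS}=(A-Z)\,g^{\rm GS}+\alpha B .
$$

The first term is less singular than $g^{\rm GS}$ by one power, and the second is analytic. There are no other singularities in the cut annulus. Deforming the Fourier integral onto the cuts gives $g_l/g_l^{\rm GS}\to Z$ as $|l|\to\infty$.

Wick's theorem gives $\langle\sigma^z_0\sigma^z_l\rangle-m^2=-g_lg_{-l}$. The square-root singularities of $g^{\rm GS}$ give $-g^{\rm GS}_lg^{\rm GS}_{-l}\simeq e^{-2al}/(2\pi l^2)$. This proves Eq. (15).

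### 2. Longitudinal correlations

By Wick's theorem, $\langle\sigma^x_0\sigma^x_n\rangle$ is the $n\times n$ Toeplitz determinant $\mathcal T_n$ with symbol $-g/z=(1-h/z)\varphi$. We show that, for $h$ near $1$,

$$
\xi^{-1}=-V_0,\qquad V_0=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\ln|\varphi| . \tag{S.19}
$$

*The case $h\ge1$.* Here $\varphi$ is a positive analytic weight. Write $\varphi=\varphi_+(z)\varphi_+(1/z)$, with $\varphi_+$ analytic and nonzero on the closed disk. Let $\Phi_n$ be the monic orthogonal polynomials for this weight, and let $\Phi_n^*(z)=z^n\Phi_n(1/z)$. We use the following results [13,14]:

- Heine's formula gives $\mathcal T_n[(1-h/z)\varphi]=\mathcal T_n[\varphi]\,\Phi_n^*(h)$.
- Szegő's theorems give $\mathcal T_n[\varphi]\simeq{\rm const}\times e^{nV_0}$, and $\Phi_n^*(z)\to\varphi_+(0)/\varphi_+(z)$ for $|z|\le1$.
- The recursion $\Phi^*_{n+1}-\Phi^*_n=-\mu_nz\Phi_n$ holds. By the Nevai-Totik theorem, $\limsup|\mu_n|^{1/n}$ is the inverse of the radius of convergence of $1/\varphi_+$.

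The first two results prove Eq. (S.19) at $h=1$, and hence Eq. (10).

For $h>1$, facts (a) and (c) show that $1/\varphi_+(z)=\varphi_+(1/z)/\varphi(z)$ has radius of convergence exactly $h$. The increments

$$
\Phi^*_{n+1}(h)-\Phi^*_n(h)=-\mu_nh^{n+1}\Phi_n^*(1/h)
$$

therefore have exponential rate zero in the $\limsup$ sense. It follows that $\limsup|\Phi_n^*(h)|^{1/n}=1$, which gives Eq. (S.19).

*The case $h<1$.* By (b), the symbol equals $e^{V(z)}(2\cos k_*-z-1/z)$, where $V$ is analytic near the circle and has mean $V_0$. It has two Fisher-Hartwig singularities, with root exponents $\frac12$ and jump exponents $\pm\frac12$. Both minimizing representations are nondegenerate. Theorem 1.13 of Ref. [15] then gives

$$
\mathcal T_n=e^{nV_0}\left[A_+e^{ink_*}+A_-e^{-ink_*}+o(1)\right],\qquad A_\pm\ne0 .
$$

This proves Eq. (S.19), together with the oscillations stated in the main text.

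### 3. Expansion of the correlation length

We split the integral in Eq. (S.19) at $\omega=Na$, with $N$ a large constant.

On $\omega\le Na$, Eq. (S.18) shows that $\varphi$ converges analytically in $Y$ to $1+b\,{\rm sgn}(\eta)/\cosh Y$. This limit has at most simple zeros, so the region contributes $O(a)$.

On $\omega\ge Na$, Eq. (S.17) gives

$$
\ln\frac{\varphi}{\varphi_c}=\frac{b_h\eta}{\varphi_c\sqrt E}+O\!\left(a+\frac{a^2}{\omega^2}\right).
$$

The error integrates to $O(a)$. Since $\varphi_c=1+O(k^2)$,

$$
\int_{\omega\ge Na}\frac{dk}{2\pi\,\varphi_c\sqrt E}=\frac{L_a}{\pi}+O(1).
$$

Hence $V_0=-\xi_c^{-1}+(b/\pi)\,\eta L_a+O(a)$. With $b=\pi c$, this is Eq. (14).
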